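\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sw}{\mathrm{sw}}\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Os}{\Omega^{\mathrm{sp}}}\newcommand{\Ts}{\Theta^{\mathrm{sp}}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator*{\mean}{mean}

\begin{document}
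\title{Chiral vector bundles in the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nittis and Gomi classified chiral vector bundles by characteristic classes over complexes of dimension $d\le4$, except in rank $m=2$ when $d=4$. We treat all finite complexes with $d\le 4m-1$. We give a complete invariant, show that this range is optimal for it in every even rank, and prove a formula for the number of bundles with a given $K$-class. We evaluate the formula for oriented manifolds of dimension $2m+1$ without $2$-torsion in $H_1$, and for tori of dimension $d\le 2m+3$. This determines the phases of class AIII over Brillouin tori in every rank up to dimension $7$. The same method counts rank $m$ vector bundles over $\C P^{m+2}$ for even $m$, and answers a question of Hu and Opie in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

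Gapped systems of free fermions with a chiral symmetry (class AIII) are classified by $K$-theory when bands can be added freely \cite{Ki}. With a fixed number of bands there are finer invariants. De Nittis and Gomi \cite{DG} describe this situation by \emph{chiral vector bundles}: pairs $(E,\Phi)$, where $E\to X$ is a hermitian vector bundle and $\Phi$ is a unitary automorphism of $E$. Two pairs are equivalent if they are the ends of a pair over $X\times[0,1]$. The set of classes of rank $m$ is denoted by $\mathrm{Vec}^m_\chi(X)$.

The main theorem of \cite{DG} says that the Chern classes $c_j\in H^{2j}(X)$ and the chiral classes $w_j\in H^{2j-1}(X)$ classify these objects if $m=1$, if $\dim X\le3$, or if $\dim X=4$ and $m\ge3$. The case $\dim X=4$, $m=2$ is left open for general $X$. We address three questions.
\begin{enumerate}
\item[Q.1)] Which invariant completes the classification in higher dimension?
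\item[Q.2)] Which $K$-classes occur in a given rank?
\item[Q.3)] How many phases share the same $K$-class?
\end{enumerate}

\begin{assumption}
$X$ is a finite connected CW-complex of dimension $d$, and $m\ge2$. We put $Y=X\times\Sp^1$, $n=d+1$ and $k=d-2m$. Cohomology is integral unless stated otherwise.
\end{assumption}

The \emph{$K$-class} of $(E,\Phi)$ is the class $\xi\in K^0(Y)=K^0(X)\oplus K^{-1}(X)$ of its mapping torus. It is a complete invariant if $d<2m$. For a class $\xi$ of rank $m$, put $C_j=c_j(\xi)$, and let $N(\xi)$ be the number of elements of $\mathrm{Vec}^m_\chi(X)$ with $K$-class $\xi$.

Let $G=K^{-1}(Y)$, and let $t$ be the generator of an auxiliary circle. Each $g\in G$ gives a class $\xi_g=\xi+tg\in K^0(Y\times\Sp^1)$. Define the additive classes $w_j(g)\in H^{2j-1}(Y)$ by $c(tg)=1+t\sum_j w_j(g)$, and put
\begin{equation}\label{Delta}
\Delta:G\to\bigoplus_{j>m}H^{2j-1}(Y),\qquad
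\Delta(g)=\Big(\sum_{i=1}^jC_{j-i}\,w_i(g)\Big)_{j>m},\qquad G_0=\ker\Delta .
\end{equation}
Fix a large integer $q$ and a bundle $V$ with class $\xi+q$. Let $H$ be the dual tautological bundle over $P=\C P^{q-1}$, and $x=c_1(H)$. Write $\Pi^i$ for the $i$-th stable cohomotopy group of the Thom spectrum $(Y\times P)^{-V\otimes H}$, and $\Pi=\Pi^{-1}$. The bundle $V\otimes H$ has an Euler class $o(\xi)\in\Pi^0$.

A $q$-frame of $V$ defines a nowhere zero section of $V\otimes H$, so two frames have a difference class $\delta(f,f')\in\Pi$. An element $g\in G$ is a homotopy class of automorphisms of $V$. It acts on frames, and it induces an automorphism $J_g$ of $\Pi$. Finally, the Hurewicz map $h:\Pi\to\bigoplus_{j>m}H^{2j-1}(Y)$ has a finite kernel $\Theta$.

\begin{theorem}[Metastable classification]\label{main}
Let $d\le4m-1$, and let $\xi\in K^0(Y)$ have rank $m$.
\begin{enumerate}
\item[(i)] $N(\xi)\neq0$ if and only if $o(\xi)=0$.
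\item[(ii)] In that case fix a frame $f_0$. The map $f\mapsto\delta(f_0,f)$ induces a bijection from the chiral vector bundles with $K$-class $\xi$ to the orbits of the affine action $g\cdot a=J_ga+\delta(f_0,gf_0)$ of $G$ on $\Pi$.
\item[(iii)] In the same case the group $A=h(\Pi)/\Delta(G)$ is finite, and
\begin{equation}\label{count}
N(\xi)=|A|\cdot\mean_{g\in G_0}\ e(g)\,\big|\Theta/(J_g-1)\Pi\big| .
\end{equation}
Here $e(g)=1$ if $\xi_g$ is the class of a bundle of rank $m$, and $e(g)=0$ otherwise. The function being averaged factors through a finite quotient of $G_0$.
\item[(iv)] For every even $m$ the bound on $d$ is optimal. Over $\Sp^{4m}$ there is a non-trivial chiral vector bundle whose $K$-class and invariant \emph{(ii)} are those of the trivial one.
\end{enumerate}
\end{theorem}

Items (i) and (ii) adapt the classical theory of bundle monomorphisms \cite{HH,Ko,CJ}. The contribution of this paper is the formula \eqref{count}, the sharpness statement, and above all the evaluations that follow. The simplest one, which is also within reach of the method of \cite{JT}, settles the case left open in \cite{DG}.

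\begin{corollary}[The unstable case $d=4$, $m=2$]\label{four}
Let $d=4$. Every value of $(w_1,c_1,w_2,c_2)\in\bigoplus_{j=1}^4H^j(X)$ occurs in rank $2$. The classes with a given value are in bijection with
\[
H^4(X;\Z_2)\big/\big\{\,y_2^2+c_1y_2+w_1y_3+w_2y_1+c_2y_0\ :\ y_i\in H^i(X)\,\big\}.
\]
\end{corollary}

We write $\sw_2$ for the second Stiefel--Whitney class.

\begin{theorem}[Classification over manifolds]\label{mfd}
Let $X$ be a closed oriented smooth manifold of dimension $2m+1$, with no $2$-torsion in $H_1(X)$. Then $N(\xi)\ne0$ if and only if $C_{m+1}=0$. In that case $A=H^{2m+1}(Y)/\Delta(G)$ and
\[
N(\xi)=\begin{cases}|A|\,(1+1/|U|)&\text{if $m$ is even and }C_1\equiv\sw_2(Y)\bmod 2,\\ |A|&\text{otherwise,}\end{cases}
\]
where $U$ is the image of $w_1(G_0)$ in $H^1(Y;\Z_2)$.
\end{theorem}

Over a torus everything can be expressed in the exterior algebra $H^*(Y)$. The class $\xi$ is determined by the $c_j$ and $w_j$. The Chern character identifies $G$ with the odd integral cohomology. If $\ch g=\sum b_j$ with $\deg b_j=2j-1$, then $w_j(g)=(-1)^{j-1}(j-1)!\,b_j$.

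For $m$ even and a class $\xi$ over a closed oriented manifold $Z$, put
\begin{equation}\label{index}
\ind(\xi)=\big\langle \ch(\lambda^{m/2}\xi)\,e^{-C_1/2}\hat A(Z),[Z]\big\rangle .
\end{equation}

\begin{definition}
A class $\xi$ of rank $m$ over a torus is \emph{admissible} if $C_j=0$ for all $j>m$ and, when $m$ is even, $\ind(\xi|_{Z'})$ is even for every subtorus $Z'$ of dimension $2m+4$ on which $C_1$ is even.
\end{definition}

Below, a $\gcd$ involving cohomology classes is the largest integer dividing all its entries. Put
\begin{equation}\label{ord}
\ord(\xi)=\gcd(3,m,C_1,C_2)\cdot
\begin{cases}
\gcd(4,\frac{m+3}2,C_2)&m\text{ odd},\\
\gcd(8,m,C_1,C_2)&m\equiv0\bmod4,\\
2&m\equiv2\bmod 4,\ C_2\in C_1H^2+2H^4,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
For odd $m$ put $s(g)=0$. For even $m$ let $2\rho$ be the rank of $C_1\bmod2$ as an alternating form, and put
\begin{equation}\label{s}
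s(g)=\begin{cases}2^\rho\binom{n-2\rho+1}{k-\rho-1}&\text{if $C_1+tb_1\bmod 2$ also has rank }2\rho,\\[1mm]
2^\rho\binom{n-2\rho}{k-\rho-2}&\text{otherwise.}\end{cases}
\end{equation}
A binomial coefficient with negative lower index is zero.

\begin{theorem}[Classification over tori]\label{tori}
Let $X=\T^d$.
\begin{enumerate}
\item[(i)] If $d\le2m+4$, then $N(\xi)\neq0$ if and only if $\xi$ is admissible.
\item[(ii)] If $2m\le d\le2m+3$ and $\xi$ is admissible, then
\[
A=\big\{(a,a')\in H^{2m+1}(Y)\oplus H^{2m+3}(Y):C_1a+ma'\equiv0\bmod 2\big\}\big/\Delta(G),
\]
\[
N(\xi)=|A|\cdot\mean_{g\in G_0/24G_0}\ e(g)\,2^{s(g)}\cdot
\begin{cases}1&k\le2,\\ \ord(\xi_g)&k=3.\end{cases}
\]
Here $e(g)=1$ if $\xi_g$ is admissible, and $e(g)=0$ otherwise.
\end{enumerate}
\end{theorem}

Together with the stable range $d<2m$, this covers every rank for $d\le7$. By Theorem \ref{main}(iv), dimension $8$ is the first in which the metastable invariant fails in some rank.

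\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}\hline
&$d=4$&$d=5$&$d=6$&$d=7$\\\hline\hline
$m=2$&$2$&$65$&$765\cdot2^{16}$&$6^8\big(2^{84}+2^{28}+255(2^{56}+2^{21})\big)$\\\hline
$m=3$&$1$&$1$&$6$&$6^8$\\\hline
$m\ge4$&$1$&$1$&$1$&$1$\\\hline
\end{tabular}\vspace{2mm}
\caption{Number of chiral vector bundles over $\T^d$ whose characteristic classes all vanish (Example \ref{ex}).}\label{tab}
\end{table}

Two limitations should be stated. For $2m+4\le d\le 4m-1$, formula \eqref{count} holds, but we do not compute the stable groups in it. We also do not decide whether the bound $4m-1$ is optimal for odd $m$. An explicit answer for all $d$ would include all homotopy groups of $\Sp^3$. Earlier work is discussed in Section \ref{lit}.

\section{Homotopy classification for chiral vector bundles}

\subsection{Mapping tori and frames}

\begin{lemma}
The mapping torus gives a bijection from $\mathrm{Vec}^m_\chi(X)$ to the isomorphism classes of rank $m$ vector bundles over $X\times\Sp^1$.
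\end{lemma}
\begin{proof}
Every vector bundle over $X\times[0,1]$ is a product. Hence every bundle over $X\times\Sp^1$ is a mapping torus. For the same reason, $(E,\Phi)$ and $(E',\Phi')$ are equivalent if and only if $\Phi$ is homotopic to $u_0^{-1}\Phi'u_0$ for some isometry $u_0:E\to E'$. This amounts to a path of isometries $u_s$ with $u_1\Phi=\Phi'u_0$, which is an isomorphism of the mapping tori.
\end{proof}

If $t_0$ generates $H^1(\Sp^1)$, then with a suitable sign convention
\begin{equation}\label{chern}
c(\xi)=c(E)\big(1+t_0(w_1+w_2+\cdots)\big).
\end{equation}
From now on $Y$ may be any finite connected complex of dimension $n$. We put $k=n-2m-1$, and $N(\xi)$ counts the rank $m$ bundles over $Y$ with class $\xi$.

Let $\cL$ be the set of homotopy classes of isometric embeddings $f:Y\times\C^q\to V$. Since $q$ is large, $\pi_0\mathrm{Aut}(V)=G$, and the mapping torus $V_g$ of $g$ has class $\xi_g+q$. Every rank $m$ bundle with class $\xi$ is the orthogonal complement of a frame. Two frames have isomorphic complements exactly when they differ by an automorphism of $V$. Therefore
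\begin{equation}\label{orbits}
\{\text{rank $m$ bundles with class }\xi\}\;\simeq\;\cL/G .
\end{equation}
A frame of $V_g$ is a path from some frame $f$ to $gf$. So $e(g)=1$ if and only if $g$ has a fixed point in $\cL$.

\subsection{The metastable range}
The next result is the complex form of a theorem of Haefliger and Hirsch \cite{HH}; see \cite{Ko,CJ}. We recall the short proof.

\begin{proposition}\label{frames}
If $n\le4m+1$, then $\cL\ne\emptyset$ if and only if $o(\xi)=0$. If $n\le4m$, then $f\mapsto\delta(f_0,f)$ is a bijection $\cL\to\Pi$ for any $f_0\in\cL$.
\end{proposition}
\begin{proof}
Let $F=U(m+q)/U(m)$ be the space of $q$-frames in $\C^{m+q}$. Restricting a frame to the lines of $\C^q$ gives a map from $F$ to the space of unit sections of $\C^{m+q}\otimes H$ over $P$. We show by induction on $q$ that this map is $(4m+1)$-connected. For $q=1$ it is a homeomorphism.

For $q>1$, restriction to $\C^{q-1}$ is a fibration on both sides. The map of bases is the case $(m+1,q-1)$. The map of fibers is $\Sp^{2m+1}\to\Omega^{2q-2}\Sp^{2m+2q-1}$, given by
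\[
v\longmapsto\big(z\mapsto z+\sqrt{1-|z|^2}\,v\big),\qquad z\in\C^{q-1},\ |z|\le1.
\]
This is the iterated suspension, which is $(4m+1)$-connected by Freudenthal's theorem. The five lemma completes the induction.

By obstruction theory, the map from $\cL$ to the homotopy classes of unit sections of $V\otimes H$ over $Y\times P$ is onto for $n\le4m+1$ and bijective for $n\le4m$.

Now we use the following classical fact \cite[Part II]{CJ}. Let a real bundle of rank $R$ have a base of dimension at most $2R-4$. It has a unit section if and only if its stable cohomotopy Euler class vanishes. In that case the difference class classifies its unit sections up to homotopy. This applies here, since $R=2m+2q$ and the base has dimension $n+2q-2$.
\end{proof}

The difference class is natural and additive, so
\[
\delta(f_0,gf)=\delta(f_0,gf_0)+J_g\,\delta(f_0,f).
\]
With \eqref{orbits}, this proves items (i) and (ii) of Theorem \ref{main}.

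\subsection{Counting the orbits}
By the Thom isomorphism, the Hurewicz map on $\Pi$ takes values in
\[
H^{2m+2q-1}(Y\times P)=\bigoplus_{j>m}H^{2j-1}(Y)\,x^{m+q-j}.
\]
It is a rational isomorphism, so $\Theta$ is finite. Since $g$ preserves the Thom class, $hJ_g=h$. Similarly $h(o(\xi))=\sum_{j>m}C_jx^{m+q-j}$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The class $\delta(f,gf)$ is a relative Euler class over $Y\times[0,1]\times P$. Gluing the ends by $g$ turns it into the Euler class of $V_g\otimes H$. Since $C_j=0$ for $j>m$, we have
\[
\sum_{j>m}c_j(\xi_g)\,x^{m+q-j}=t\,\Delta(g).
\]
Hence $h(\delta(f,gf))=\Delta(g)$, up to an irrelevant sign. The map $\Delta$ is rationally onto, because $c(\xi)$ is a unit and $g\mapsto\sum w_j(g)$ is a rational isomorphism. So $A$ is finite.

Regard $\cL$ as an affine space over $\Pi$. Then $\cL/\Theta$ is an affine space over $h(\Pi)$, on which $g$ acts as translation by $\Delta(g)$. There are $|A|$ orbits in $\cL/\Theta$, and every stabilizer is $G_0$. Thus $N(\xi)$ is the sum, over these orbits, of the number $r(f)$ of $G_0$-orbits in $f+\Theta$.

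For $g\in G_0$ the map
\[
\varphi_g:\cL\to\Theta,\qquad \varphi_g(f)=\delta(f,gf),
\]
is affine with linear part $J_g-1$. There are finitely many affine maps $\cL\to\Theta$, so $G_0$ acts through a finite group. All these maps factor through the finite set $\bar\cL=\cL/|\Theta|\Pi$.

The function $r$ is invariant under $\Theta$, $G$ and $|\Theta|\Pi$. Therefore $N(\xi)$ is $|A|$ times the mean of $r$ over $\bar\cL$. By Burnside's lemma,
\[
r(f)=\mean_{g\in G_0}\ \#\{f'\in f+\Theta:\varphi_g(f')=0\}.
\]
The proportion of points of $\bar\cL$ at which $\varphi_g$ vanishes is $e(g)/|(J_g-1)\Pi|$. Averaging over $f$ gives \eqref{count}.
\end{proof}

\subsection{Sharpness of the range}
\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $m$ be even, and let $\iota:\Sp^{2m+1}\to F$ be the bottom cell. We claim that the Whitehead product $[\iota,\iota]$ is not zero in $\pi_{4m+1}(F)$.

If it were zero, $(\iota,\iota)$ would extend over $\Sp^{2m+1}\times\Sp^{2m+1}$. Let $\Sigma F\cup e^{4m+4}$ be the cone of the Hopf construction on this extension. By the usual computation of the Hopf invariant, the generator $y$ of its mod $2$ cohomology in degree $2m+2$ has $y^2\ne0$.

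On the other hand, $H^*(F;\Z_2)$ is exterior on classes $y_j$ of degree $2j+1$, for $m\le j<m+q$, and $\Sq^2y_j=jy_{j+1}$. It vanishes in positive even degrees below $4m+4$. Hence in the cone $\Sq^1y=0$, and $\Sq^{2m}y$ is a multiple of $\Sq^2y'$, where $y'=\Sigma y_{2m-1}$ satisfies $\Sq^1y'=0$. The Adem relations
\[
\Sq^{2m+2}=\Sq^2\Sq^{2m}+\Sq^{2m+1}\Sq^1\quad(m\text{ even}),\qquad \Sq^2\Sq^2=\Sq^3\Sq^1
\]
give $y^2=\Sq^{2m+2}y=0$. This contradiction proves the claim.

Since $2m+1$ is odd, $[\iota,\iota]$ has order $2$. The group $\pi_{4m+1}U(m)$ is finite, so the kernel of $\partial:\pi_{4m+1}F\to\pi_{4m}U(m)$ is infinite cyclic. Hence $\Phi=\partial[\iota,\iota]\neq0$, and $(\Sp^{4m}\times\C^m,\Phi)$ is not trivial.

Its mapping torus is the complement of the frame $\Sp^{4m}\times\Sp^1\to\Sp^{4m+1}\to F$ given by $[\iota,\iota]$. The difference class with the constant frame is induced by a map from $F$ to an infinite loop space. Such a map kills Whitehead products.
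\end{proof}

\section{Classification of chiral vector bundles}

\subsection{The unstable case $d=2m$}
Here $(Y\times P)^{-V\otimes H}$ has dimension $-1$. So $\Pi^0=0$, and $h$ is an isomorphism by Hopf's theorem. Every $\xi$ occurs, and the bundles with class $\xi$ correspond to the elements of $H^{2m+1}(Y)/\Delta(G)$.

\begin{proof}[Proof of Corollary \ref{four}]
Over the $5$-complex $Y$, classes of rank $2$ correspond bijectively to pairs $(C_1,C_2)$. By \eqref{chern} these correspond to quadruples $(w_1,c_1,w_2,c_2)$.

We have $\Delta(g)=w_3(g)+C_1w_2(g)+C_2w_1(g)$. The classes $w_1(g)$ and $w_2(g)$ can be prescribed freely, since $U(\infty)\to K(\Z,1)\times K(\Z,3)$ is $5$-connected. Wu's formula gives $w_3(g)\equiv\Sq^2w_2(g)$ mod $2$. Changing $g$ on the $5$-cells changes $w_3(g)$ by an arbitrary even class. Thus
\[
A=H^5(Y;\Z_2)\big/\big((\Sq^2+C_1)H^3(Y)+C_2H^1(Y)\big).
\]
Insert $C_1=c_1+t_0w_1$ and $C_2=c_2+t_0(w_2+c_1w_1)$, and expand by the K\"unneth formula. The term $c_1w_1y_1$ is absorbed in $w_1y_3$.
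\end{proof}

\begin{remark}
In \cite{DG} an extra factor $\Z_2$ is listed in rank $2$ for all closed oriented $4$-manifolds. This cannot be read as saying that each value of the characteristic classes is taken twice. By Corollary \ref{four}, a value is taken twice over $\Sp^4$ only if $c_2$ is even, and over $\T^4$ only if all fifteen integer invariants are even. Over $\C P^2$ the condition is that $c_1$ is odd and $c_2$ is even.
\end{remark}

\subsection{Chiral vector bundles over manifolds}
Let $\zeta$ be an oriented stable bundle over a connected complex $B$. Write $\Omega_j(B;\zeta)$ for the bordism group of closed $j$-manifolds $M\to B$ with a stable trivialization of $TM\oplus\zeta$. Write $\Os_j(B;\zeta)$ for the corresponding group with a spin structure on $TM\oplus\zeta$. Let $\eta,\nu$ be the Hopf elements. We use three standard facts.

\begin{enumerate}
\item[(B1)] The map $\Omega_j\to\Os_j$ is bijective for $j\le2$, and there is an exact sequence
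\[
\Os_4\xrightarrow{\ \ell\ }\Z\longrightarrow\Omega_3\longrightarrow\Os_3\longrightarrow0 .
\]
Here $\ell(M)=\frac12\langle p_1(TM\oplus\zeta),[M]\rangle$, and the image of $\Z$ is generated by $\nu[\pt]$. This holds because the cofiber of the unit of $MSpin$ is $3$-connected, with $\pi_4=\Z$ dual to $p_1/2$.
\item[(B2)] In the spectral sequence $H_a(B;\Omega^{Spin}_b)\Rightarrow\Os_{a+b}$, the differential $d_2$ from the row $b=1$ is dual to $\Sq^2+\sw_2(\zeta)$. From the row $b=0$ it is the same map preceded by reduction mod $2$ \cite{Te}.
\item[(B3)] For $j\le7$, $\Os_j$ is the $ko$-homology of the Thom spectrum of $\zeta$, normalized to rank $0$. By the Thom isomorphism, $\zeta$ may be replaced by any oriented bundle with the same $\sw_2$.
\end{enumerate}

Let $Y$ be a closed oriented manifold. Put
\[
\Omega_j(Y,\xi)=\Omega_j(Y\times P;\xi\otimes H-TY),
\]
and similarly for $\Os_j$. The twisting class is $\tau+mx$, where $\tau=C_1+\sw_2(Y)$ mod $2$. Since $TP\oplus\C=qH$, the Pontryagin--Thom construction gives
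\[
\Pi=\Omega_k(Y,\xi),\qquad \Pi^0=\Omega_{k-1}(Y,\xi).
\]
The class $o(\xi)$ is represented by the zero set of a transverse section of $V\otimes H$. The map $h$ is Poincar\'e dual to the fundamental class.

The Thom spectrum over $Y\times\Sp^1$ is the mapping torus of $J_g$. Its Wang sequence gives
\begin{equation}\label{wang}
\Theta/(J_g-1)\Pi\;\simeq\;\text{image of $\Theta$ in }\Omega_k(Y\times\Sp^1,\xi_g).
\end{equation}

If $m$ is even and $\tau=0$, a spin structure on $\xi\otimes H-TY$ gives maps $\Os_j(Y,\xi)\to\Omega_j^{Spin}$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{spin}
Let $m$ be even, and let $Z$ be a closed oriented manifold of dimension $2m+2+j$. Let $\xi\in K^0(Z)$ have rank $m$ and $\tau=0$. The image of $o(\xi)$ in $\Omega^{Spin}_j=\Z_2$ is zero if $j=1$, and is $\ind(\xi)$ mod $2$ if $j=2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mfd}]
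Here $k=1$, and $o(\xi)\in\Omega_0=\Z$ is the number $C_{m+1}$.

Since $H_1$ has no $2$-torsion, every mod $2$ homology class of degree $2$ is integral. By (B1) and (B2), $h$ is onto. Its kernel is $\Z_2\cdot\eta[\pt]$ if $m$ is even and $\tau=0$, and is zero otherwise.

The same holds over $Y\times\Sp^1$, where $\tau$ is replaced by $\tau+tw_1(g)$. By \eqref{wang}, the group $\Theta/(J_g-1)\Pi$ has order $2$ if $m$ is even, $\tau=0$ and $w_1(g)$ is even. Otherwise it is trivial.

For $g\in G_0$ the class $o(\xi_g)$ lies in the kernel of $h$, so it vanishes by Lemma \ref{spin}. Proposition \ref{frames} gives $e(g)=1$. The proportion of $g\in G_0$ with $w_1(g)$ even is $1/|U|$. Now apply \eqref{count}.
\end{proof}

\subsection{Chiral vector bundles over tori}
Let $Z$ be a torus with coordinate classes $t_i$, so that $\tau=C_1$ mod $2$. For $j\le3$ let $\Ts_j(Z,\xi)$ be the kernel of $h$ on $\Os_j(Z,\xi)$. This is the torsion subgroup, because $h$ is a rational isomorphism in these degrees and its target is free.

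Every invertible matrix over $\Z_2$ lifts to one over $\Z$. So we can choose coordinates with
\[
\tau=t_1t_2+\dots+t_{2\rho-1}t_{2\rho}.
\]
Call a set $I$ of indices \emph{transversal} if it contains exactly one element of each pair $\{2i-1,2i\}$, $i\le\rho$. Then $\tau$ vanishes on the coordinate subtorus $\T^I$ and on the complementary one.

\begin{lemma}\label{torsion}
Let $j,k\le3$.
\begin{enumerate}
\item[(i)] If $m$ is odd, then $\Ts_j(Z,\xi)=0$.
\item[(ii)] If $m$ is even, then $\Ts_j(Z,\xi)$ is a $\Z_2$-vector space. A basis is given by the classes $\eta^{j-|I|}[\T^I]$, with $I$ transversal and $j-|I|\in\{1,2\}$.
\item[(iii)] If $Y=\T^n$, the image of $\Ts_k(Y,\xi)$ in $\Os_k(Y\times\Sp^1,\xi_g)$ has order $2^{s(g)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The twisting class is $\tau+x$, and we may replace $P$ by $\C P^\infty$. Using $C_1+x$ as the new coordinate on $\C P^\infty$ identifies $\Os_j$ with $\Omega_j^{Spin^c}(Z)$. The torus is stably a wedge of spheres, and the coefficient groups in degrees $\le3$ are $\Z,0,\Z,0$. So there is no torsion.

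(ii) Write $S^a$ for sphere spectra and $S/\eta$ for the cone of $\eta$. By (B3) we may twist by the sum of the line bundles with Chern classes $t_{2i-1}t_{2i}$. Over $\T^2$ such a line bundle has Thom spectrum $S/\eta\vee S^1\vee S^1$. Through degree $5$, $P_+$ is stably $S^0\vee\Sigma^2S/\eta$. Hence $\Os_j$ is $ko_j$ of
\[
(S/\eta\vee S^1\vee S^1)^{\wedge\rho}\wedge(S^0\vee S^1)^{\wedge(\dim Z-2\rho)}\wedge(S^0\vee\Sigma^2S/\eta).
\]
By Wood's theorem, $ko\wedge S/\eta=ku$. So every summand containing a factor $S/\eta$ has torsion-free $ko$-homology. The other summands are the spheres given by the transversal subtori.

(iii) We may assume that $m$ is even. Let $v=w_1(g)$ mod $2$, so that the twisting class over $Y\times\Sp^1$ is $\tau+tv$.

Suppose that $v$ lies in the span of $t_1,\dots,t_{2\rho}$. Then $v$ is the contraction of $\tau$ with some $a\in\Z^n$. The retraction $(y,\theta)\mapsto y+\theta a$ pulls $\tau$ back to $\tau+tv$. So the rank is unchanged, and the map on $\Os_k$ is split injective. By (ii), the dimension of the image is the coefficient of $z^k$ in
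\[
(z+z^2)(2z)^\rho(1+z)^{n-2\rho}.
\]

Otherwise the rank increases, and we may take $v=t_{2\rho+1}$. The map is then induced by the inclusion $S^0\vee S^1\to S/\eta\vee S^1\vee S^1$ in this coordinate. Basis elements with $2\rho+1\in I$ go to distinct basis elements. The others go into torsion-free summands, hence to zero. The dimension of the image is the coefficient of $z^k$ in
\[
(z+z^2)\,z\,(2z)^\rho(1+z)^{n-2\rho-1}.
\]
These two coefficients are the numbers \eqref{s}.
\end{proof}

The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{nu}
Let $\xi$ be a class of rank $m$ over $B$, and consider $\nu[\pt]\in\Omega_3(B\times P;\xi\otimes H)$. If $B$ is a torus, its order is $\ord(\xi)$. If $B$ is a product of even-dimensional spheres, its order is a multiple of $\ord(\xi)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tori}(i)]
Let $Z$ be a torus of dimension $2m+2+j$ with $j\le3$. Since $m\ge2$, this dimension is at most $4m+1$, and Proposition \ref{frames} applies. If $\xi$ is the class of a rank $m$ bundle, the obstruction vanishes on every subtorus. Then $\xi$ is admissible by Lemma \ref{spin}.

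Conversely, let $\xi$ be admissible. We show that $o(\xi)\in\Omega_j(Z,\xi)$ vanishes. Tensoring with a line bundle affects neither admissibility nor realizability in rank $m$. If $m\equiv2$ mod $4$ and $C_2\equiv C_1u$ mod $2$, we tensor with the line bundle of class $u$. This makes $C_2$ even.

\emph{Step 1: the obstruction vanishes in $\Os_j$.} Since $h(o(\xi))=0$, its image lies in $\Ts_j$, and we may assume that $m$ is even. Write the image as $\sum a_I\eta^{j-|I|}[\T^I]$. Suppose it is not zero, and choose $I$ maximal with $a_I\ne0$.

Let $Z'$ be a generic translate of the complementary coordinate subtorus. Intersection with $Z'$ commutes with $\eta$ and sends $o(\xi)$ to $o(\xi|_{Z'})$. It sends $[\T^I]$ to a point, and it kills $[\T^{I'}]$ unless $I'\supset I$. Hence
\[
o(\xi|_{Z'})=\eta^{j-|I|}[\pt].
\]
The class $\tau$ vanishes on $Z'$, and this element is non-zero in $\Omega^{Spin}_{j-|I|}$. For $j-|I|=1$ this contradicts Lemma \ref{spin}. For $j-|I|=2$, the same lemma shows that it contradicts admissibility.

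By (B1) we are done if $j\le2$. If $j=3$, we have $o(\xi)=a\,\nu[\pt]$ for some integer $a$, and $\dim Z$ is odd.

\emph{Step 2: comparison with a product of spheres.} Let $Q=\prod_I\Sp^{|I|}$, where $I$ runs over the non-empty sets of indices of even size. Let $\pi:Z\to Q$ have as components the collapse maps $Z\to\T^I\to\Sp^{|I|}$. Write $\beta_I\in K^0(Q)$ for the Bott class of the $I$-th factor. Then
\[
\xi=\det\xi+(m-1)+\sum_{|I|\ge4}n_I\,\pi^*\beta_I .
\]
Lift $\det\xi$ to the line bundle $D$ over $Q$ whose Chern class has the same coefficients. Put $\xi_Q=D+(m-1)+\sum n_I\beta_I$. Then $\pi^*\xi_Q=\xi$, and $c_1(\xi_Q),c_2(\xi_Q)$ have the same coefficients as $C_1,C_2$. By our normalization of $C_2$, the number $\ord(\xi)$ divides $\ord(\xi_Q)$.

Frame $Z$ as a product of bounding circles. We claim that $\pi:Z\to Q$ is a framed boundary. Stably $Q_+$ is a wedge of smash products of its factors. The component of $\pi$ in such a summand is a product of coordinate classes $t_i$ in the stable cohomotopy of $Z$, with an even number of factors.

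We have $t_i^2=0$, since the diagonal $\Sp^1\to\Sp^1\wedge\Sp^1$ is null. So this product is zero unless its factors are distinct. In that case it omits a coordinate, because $\dim Z$ is odd. It then vanishes on the framed fundamental class of $Z$, because the omitted circle bounds. This proves the claim.

We may take $q$ so large that $V$ is pulled back from $Q$. Extend a transverse section of $V\otimes H$ over the product of a null-bordism with $P$. Its zero set shows that $o(\xi)$ maps to zero in $\Omega_3(Q\times P;\xi_Q\otimes H)$. By Lemma \ref{nu} for $Q$, $\ord(\xi)$ divides $a$. By the same lemma for $Z$, $o(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}(ii)]
We evaluate the terms of \eqref{count}.

By (B1), $h$ has the same image on $\Omega_k$ and on $\Os_k$. The only possible higher differential from the bottom row is $d_3:E^3_{3,0}\to E^3_{0,2}$. If $\tau+mx\ne0$, its target vanishes by (B2). If $\tau+mx=0$, the column $a=0$ splits off. So the image of $h$ is $\ker d_2$, which consists of the classes whose mod $2$ cap product with $\tau+mx$ is zero. For the dual of $ax^{q-1}+a'x^{q-2}$ this condition reads $C_1a+ma'\equiv0$. This gives $A$.

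The torus $Y\times\Sp^1$ has dimension at most $2m+5$, so item (i) computes $e(g)$.

Next we use \eqref{wang}. For $k\le2$ the image of $\Theta$ has order $2^{s(g)}$, by (B1) and Lemma \ref{torsion}. For $k=3$ it contains the subgroup generated by $\nu[\pt]$, which has order $\ord(\xi_g)$. The quotient is the image of $\Ts_3(Y,\xi)$, which has order $2^{s(g)}$.

Finally, $s(g)$ and $\ord(\xi_g)$ depend only on $g$ modulo $24G_0$. On a coset of $2G_0$, the subtori on which $c_1(\xi_g)$ is even do not change. On each of them $\ind(\xi_g)$ is an integer-valued affine function of $g$, because $t^2=0$. Thus $e(g)$ depends only on $g$ modulo $4G_0$.
\end{proof}

\begin{example}\label{ex}
Let $\xi$ be trivial and $m=2$. Then $\Delta(g)=(2b_3,-6b_4)$, so $b_1$ and $b_2$ are free in $G_0$. For $g\in G_0$ all products of Chern classes of $\xi_g$ vanish, and $e(g)=1$. For $n=5,6,7,8$ the order of $A$ is $2$, $2^6$, $6\cdot2^{21}$, $6^8\cdot2^{56}$. The means are
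\[
1,\qquad 1+2^{-6},\qquad \frac{2^8+127\cdot2}{2^7},\qquad
\frac{2^{36}(1+2^{-56})+255\cdot2^8(1+2^{-35})}{2^8}.
\]
In the last one, $\ord(\xi_g)=2$ exactly when $b_2\in b_1H^2$ mod $2$. For $m=3$ and $n=7,8$ we have $A=H^7(Y)/6$, and the mean is $1$. This gives Table \ref{tab}.
\end{example}

\section{Comparison with the literature}\label{lit}

Enumerating bundles by the action of $K^{-1}$ on a set of liftings goes back to James and Thomas \cite{JT} and Larmore \cite{La}. The case $d=2m$ is of that type. Yang \cite{Ya} classifies complex bundles over $8$-dimensional spin$^c$ manifolds by related methods. The use of normal bordism of zero sets is due to Koschorke \cite{Ko}, and the cohomotopy Euler class is developed in \cite{CJ}. Hu \cite{Hu} obtains a metastable description of stably trivial bundles from Weiss calculus.

Explicit enumerations in higher corank have concentrated on projective spaces. Atiyah and Rees \cite{AR} found the mod $2$ invariant in rank $2$ over $\C P^3$; the extra term in Theorem \ref{mfd} is a form of it. Opie \cite{Op} treats rank $m$ over $\C P^{m+1}$. Hu and Opie \cite{HO} treat rank $m$ over $\C P^{m+2}$ for odd $m$. For these spaces $G=0$, so neither the affine action nor the mean in \eqref{count} appears. We have not found \eqref{count}, Theorem \ref{mfd} or Theorem \ref{tori} in the literature.

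Our method also gives the count in the even case, which \cite{HO} does not cover.

\begin{proposition}
Let $m\ge2$ be even, and let $\xi$ be the class of a rank $m$ bundle over $\C P^{m+2}$. Regard $C_1,C_2$ as integers, and put $\kappa=(C_1^2-2C_2-m)/2$. The number of rank $m$ bundles with class $\xi$ is
\[
\gcd(3,m,C_1,C_2)\quad(C_1\text{ odd}),\qquad \gcd\big(12,m,C_1+\tfrac m2,\kappa\big)\quad(C_1\text{ even}).
\]
\end{proposition}
\begin{proof}
Since $G=0$, the number is $|\Omega_3|$. Let $y$ generate $H^2(\C P^{m+2})$, so that $\tau=(C_1+1)y$. The kernel of $\Sq^2+\tau$ on $H^2(\C P^{m+2}\times P;\Z_2)$ is spanned by $\tau$. By (B2), $\Os_3=0$. By (B1), the number is the gcd of the values
\[
\ell(M)=\tfrac32(\sigma-y^2)+\kappa y^2+C_1xy+\tfrac m2x^2 ,
\]
where $\sigma$ is the signature of $M$.

If $C_1$ is odd, $M$ is spin. So $16\mid\sigma$, and $x^2,y^2$ are even. Thus $\ell(M)$ is an integer combination of $24$, $m$, $C_1$ and $2\kappa-3$. Up to sign, these values occur for $K3$ and $\Sp^2\times\Sp^2$. Their gcd is $\gcd(3,m,C_1,C_2)$.

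If $C_1$ is even, $y$ is characteristic. So $\sigma\equiv y^2$ mod $8$ and $x^2\equiv xy$ mod $2$. Thus $\ell(M)$ is an integer combination of $12$, $\kappa$, $C_1+m/2$ and $m$. Conversely, $\C P^2$ with $(x,y)=(0,1),(0,3),(1,1)$ gives $\kappa$, $9\kappa-12$ and $\kappa+C_1+m/2$. Finally $\Sp^2\times\Sp^2$ with $y=0$ gives $m$.
\end{proof}

Hu and Opie ask in \cite[Introduction]{HO} whether, in the metastable range, the number of bundles with a given $K$-class always divides the number of stably trivial ones. It does not. Over $\C P^6$ there are four bundles of rank $4$ stably isomorphic to $\mathcal O(2)\oplus\C^3$, and only two stably trivial ones. The second count agrees with \cite{Hu}.

\appendix

\section{The spin bordism class of the zero set}\label{appA}

\begin{proof}[Proof of Lemma \ref{spin}]
For dimensional reasons, $V=V'\oplus\C^{q-j}$ with $V'$ of rank $m+j$. The bundle $\C^{q-j}\otimes H$ has a transverse section vanishing on $\C P^{j-1}$. So $o(\xi)$ is represented by the zero set $\Sigma$ of a transverse section $\psi$ of $V'\otimes H$ over $Z\times\C P^{j-1}$.

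\emph{The case $j=1$.} Give $\Sp^1\subset\C$ the bounding spin structure. Over $Z\times\Sp^1$, the sections $(z,u)\mapsto\psi(z)$ and $(z,u)\mapsto u\,\psi(z)$ of $V'$ both vanish on $\Sigma\times\Sp^1$. The two induced spin structures are bordant, since they come from sections of the same bundle.

They differ by the loop of scalar matrices in $U(m+1)$. This loop is non-trivial in $\pi_1SO$, because $m+1$ is odd. So the two structures are the products of that of $\Sigma$ with the two spin structures on the circle. Hence $\eta[\Sigma]=0$ in $\Omega_2^{Spin}$, and therefore $[\Sigma]=0$.

\emph{The case $j=2$.} Extend $\psi$ transversely over $Z\times\C P^2$, with zero set $M$. The spin structure on $\xi\otimes H-TZ$ gives one on $TM-H$. The surface $\Sigma\subset M$ is the zero set of a section of $H$, and it carries the induced spin structure. Rokhlin's theorem on characteristic surfaces \cite{FK,KT} states that in this situation
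\[
[\Sigma]\equiv\frac{\langle x^2,[M]\rangle-\sigma(M)}8=\langle e^{x/2}\hat A(M),[M]\rangle\pmod 2 .
\]
Put $p=m/2+1$, so that $V'$ has rank $2p$ and $\dim Z=4p$. The numbers
\[
I_i=\langle\ch(\Lambda^iV')\,e^{-C_1/2}\hat A(Z),[Z]\rangle
\]
are integers, by the integrality theorem for spin$^c$ manifolds. Negating the Chern roots gives $I_{2p-i}=I_i$.

The Euler class of $V'\otimes H$ divided by its $\hat A$-class is
\[
e^{-C_1/2}\sum_i(-1)^i\ch(\Lambda^iV')\,e^{(i-p)x}.
\]
Also $\langle e^{(a+1/2)x}\hat A(\C P^2),[\C P^2]\rangle=a(a+1)/2$. Therefore
\[
\langle e^{x/2}\hat A(M),[M]\rangle=\sum_{a=-p}^p(-1)^{p+a}\frac{a(a+1)}2\,I_{p+a}=\sum_{a=1}^p(-1)^{p+a}a^2I_{p-a}.
\]
Since $\xi=V'-2$, we have $\lambda^{m/2}\xi=\sum_{a=1}^p(-1)^{a-1}a\,\Lambda^{p-a}V'$. So the last sum is congruent to $\ind(\xi)$ mod $2$.
\end{proof}

\section{The order of the Hopf element}\label{appB}

\begin{proof}[Proof of Lemma \ref{nu}]
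By (B1) the order divides $24$. It is the gcd of the numbers $\ell(M)$, for closed oriented $4$-manifolds $M\to B\times P$ on which $C_1+mx$ is characteristic. Evaluating all classes on $M$, we have
\begin{equation}\label{ell}
\ell(M)=\tfrac32\sigma+\tfrac12C_1^2-C_2+C_1x+\tfrac m2x^2 .
\end{equation}
The congruence $\sigma\equiv(C_1+mx)^2$ mod $8$ gives
\begin{equation}\label{ell2}
\ell(M)\equiv2(C_1+mx)^2-C_2-(m-1)C_1x-\tbinom m2x^2\pmod4 .
\end{equation}
For both types of $B$, every class in $H^2(B)$ has an even square.

\emph{The prime $3$.} After inverting $2$, every class in $H_4(B\times P)$ is represented by some $M$. By \eqref{ell}, all values are divisible by $3$ if and only if $m$, $C_1$ and $C_2$ are.

\emph{The prime $2$: divisibility.} We show that the $2$-part of \eqref{ord} divides every $\ell(M)$. For $m\equiv3$ mod $4$ there is nothing to prove.
\begin{itemize}
\item If $m\equiv1$ mod $4$, then \eqref{ell2} becomes $\ell(M)\equiv-C_2-\frac{m+3}2x^2$ mod $4$.
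\item If $m\equiv0$ mod $4$, we may assume that $C_1$ is even. Then $M$ is spin, so $16\mid\sigma$ and $x^2$ is even. Every term of \eqref{ell} is divisible by $\gcd(8,m,C_1,C_2)$.
\item If $m\equiv2$ mod $4$, then $C_1$ is characteristic, and \eqref{ell2} gives $\ell(M)\equiv C_2$ mod $2$. If $C_2\equiv C_1u$ with $u\in H^2(B)$, this is congruent to $u^2\equiv0$.
\end{itemize}

\emph{The prime $2$: equality for a torus.} Let $m$ be odd. The manifold $\C P^2$, with $x$ equal to $1$ or $3$ times the generator, gives the values $(m+3)/2$ and $(m+3)/2+4m$. If $m\equiv1$ mod $4$, a coordinate $4$-torus with $x=C_1$ gives $-C_2[\T^4]$ mod $4$.

Let $m$ be even. The manifold $\Sp^2\times\Sp^2$ with $x^2=2$ gives $m$. If $C_1$ is even, the manifolds $\T^2\times\Sp^2$ and $\T^4$ give $C_1[\T^2]$ and $(C_1^2/2-C_2)[\T^4]$. If $C_1[\T^2]$ is odd for some $\T^2\subset B$, take the non-trivial $\Sp^2$-bundle over it, with $x$ dual to a section of square $1$. It gives $C_1[\T^2]+m/2$, which is odd when $m\equiv0$ mod $4$.

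It remains to treat $m\equiv2$ mod $4$ with $C_2\notin\tau H^2$ mod $2$. By duality there is $z\in H_4(B)$ with $\tau\cap z\equiv0$ and $C_2(z)$ odd. By (B2), $d_2z=0$.

The target $E^3_{1,2}$ of $d_3$ is dual to $\{u\in H^1(B;\Z_2):u\tau=0\}$. Its dimension is the number of transversal sets with one element. By Lemma \ref{torsion}(ii), the corresponding classes $\eta^2[\T^I]$ are independent in $\Os_3$. So no differential hits $E^3_{1,2}$. Since $\Omega_3^{Spin}=0$, the class $z$ is represented by some $M$, and $\ell(M)$ is odd.
\end{proof}

\end{document}
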